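# Short proofs of the permutability theorems for matrices over bipotent semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the theorems of Aird and Kambites on permutability of matrix semigroups over bipotent semirings. Their most intricate argument, for $2\times2$ matrices over truncated tropical semirings, is replaced by one use of the pigeonhole principle and two cases. Their obstruction from unbounded multiplicative order is proved with explicit matrices, without inverse semigroups or model theory. The proofs also give an exact criterion in dimensions $n\ge3$, for commutative bipotent semirings with zero and identity, and improve a quadratic bound to the optimal linear order.

## 1. The theorem

A *semiring* has an associative, commutative addition $\oplus$ and an associative multiplication, written by juxtaposition, that distributes over it. No zero or identity is assumed. The semiring is *bipotent* if $s\oplus t\in\{s,t\}$ for all $s,t$. It is then totally ordered, $\oplus$ is the maximum, and multiplication preserves $\le$. The *order* of an element is the number of its distinct positive powers.

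A *chain semiring* is a totally ordered set with addition $\max$ and multiplication $\min$. For real numbers $0\le x<y$, the *truncated tropical semiring* is
$$\mathbb T_{[x,y]}=\{-\infty,0\}\cup[x,y],\qquad s\oplus t=\max(s,t),\qquad st=\min(s+t,y).$$
Its zero is $-\infty$ and its identity is $0$. The sign $+$, and expressions such as $2x$ and $y/x$, refer to ordinary arithmetic.

Write $M_n(S)$, $UT_n(S)$ and $U_n(S)$ for the multiplicative semigroups of full, upper triangular and upper unitriangular matrices. The zero below the diagonal and the identity on the diagonal are adjoined formally if $S$ lacks them.

For elements $A_1,\dots,A_k$ of a semigroup and a permutation $\sigma$, put $A_\sigma=A_{\sigma(1)}\cdots A_{\sigma(k)}$. Call the sequence *rigid* if $A_\sigma\ne A_1\cdots A_k$ for every $\sigma\ne\mathrm{id}$. The semigroup is:

- *(strongly) permutable* if, for some $k\ge2$, no sequence of length $k$ is rigid;
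- *weakly permutable* if, for some $k\ge2$, every sequence of length $k$ has $A_\sigma=A_\tau$ for some $\sigma\ne\tau$.

The following statement collects the main results of Aird and Kambites [1].

**Theorem.** *Let $S$ be a bipotent semiring.*

**(A)** *If $S$ is commutative, then $M_n(S)$ is weakly permutable for every $n$.*

**(B)** *If $S$, commutative or not, has elements of infinite or arbitrarily large order, then $M_n(S)$ and $UT_n(S)$ are not permutable for $n\ge2$, and $U_n(S)$ is permutable exactly when $n\le2$.*

**(C)** *If $S$ is a chain semiring, then $M_n(S)$ is permutable for every $n$.*

**(D)** *The semigroup $M_n(\mathbb T_{[x,y]})$ is permutable*

- *exactly for $n=1$, if $x=0$;*
- *exactly for $n\le2$, if $0<2x<y$;*
- *for every $n$, if $y\le2x$.*

## 2. Previous proofs and what is new

The proofs in [1] are the only earlier complete proofs known to me. I use the numbering of its January 2021 version.

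**Part (D).** This is the main simplification. In [1], the semirings are first classified up to isomorphism (Theorem 4.1). Dimension two then takes three stages:

1. a case analysis for two triangular subsemigroups (Lemma 4.4);
2. an analysis, using five families of matrices, of products whose least finite entry stays constant (Lemma 4.5);
3. a bound on how often that entry can change (Theorem 4.6).

Proposition 1 below replaces all of this. It adapts the classical proof that finite semigroups are permutable, which finds three equal prefix products and swaps the two blocks between them (see [6]). The new observation is that in dimension two, approximate equality of prefixes and suffixes is enough.

**Part (B).** The proof of [1, Theorem 3.6] uses non-permutability of the bicyclic monoid [5], its tropical representation [3], a classification of monogenic bipotent semirings, and realisation of types in elementary extensions. We use none of these.

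**Part (C) and the higher-dimensional cases.** One criterion, Proposition 2, replaces two constructions of congruences and three families of $3\times3$ matrices in [1]. Its proof keeps two ideas from that paper: swapping indistinguishable factors, and detecting an inversion in the corner of a unitriangular product.

**Part (A).** This was stated by d'Alessandro and Pasku [2]. As reported in [1], Taylor found an error in their proof, and [1, Proposition 2.1] gives a correct one. We keep its comparison of $k!$ with an exponential. The gain here is modest: counting matrix entries directly removes the encoding of permutations by matrices of graph edges.

Section 7 records two consequences that are not in [1] and that I believe are new. No cited result is used in any proof below.

## 3. Weak permutability

**Proof of (A).** Let $E_i$ be the set of entries of $A_i\in M_n(S)$. Each entry of $A_\sigma$ is a sum of products of one entry from each factor. By bipotence it equals one of these products, so by commutativity it lies in the set $E_1E_2\cdots E_k$. This set does not depend on $\sigma$ and has at most $n^{2k}$ elements. Hence $A_\sigma$ takes at most $(n^{2n^2})^k$ values, which is less than $k!$ for large $k$. ∎

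## 4. Truncated tropical matrices of size two

**Proposition 1.** *If $0<x<y$, then $M_2(\mathbb T_{[x,y]})$ is permutable.*

**Proof.** Put $N=\lceil y/x\rceil$. Define the *level* of a scalar by
$$\ell(-\infty)=-1,\qquad \ell(y)=N,\qquad \ell(s)=\lfloor s/x\rfloor\ \text{ otherwise}.$$
The function $\ell$ is nondecreasing, takes at most $N+2$ values, and satisfies
$$\ell(st)=\ell(s)\ \Longrightarrow\ st=s. \tag{1}$$
Indeed, $-\infty$ and $y$ are alone in their levels. For any other $s$ and any $t\ne0$, the product $st$ is $-\infty$, or $y$, or at least $s+x$, so its level differs from that of $s$.

Given matrices $A_1,\dots,A_k$ and $0\le i\le k$, put $P_i=A_1\cdots A_i$ and $Q_i=A_{i+1}\cdots A_k$. Empty products are the identity matrix. Colour the index $i$ by

- the levels of the eight entries of $P_i$ and $Q_i$, and
- the relation ($<$, $=$ or $>$) between the two entries of each row of $P_i$.

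There are at most $9(N+2)^8$ colours, so for $k=18(N+2)^8$ three indices share a colour. Cutting the product at these indices gives
$$A_1\cdots A_k=PXYQ,$$
where $X$ and $Y$ are products of nonempty blocks. We show that the blocks can be swapped. That is, we show $uXYv=uYXv$ for every row $u$ of $P$ and column $v$ of $Q$.

By the colouring, the rows $u,\ uX,\ uXY$ have the same levels entry by entry, and the same relation between their two entries. The columns $v,\ Yv,\ XYv$ also have the same levels entry by entry.

*Case 1: $u_1=u_2$.* Every entry of $uX$ and $uXY$ is a multiple of $u_1$ with the same level as $u_1$. By (1), $u=uX=uXY$. Thus $uY=u$ as well, and $uYX=u=uXY$.

*Case 2: $u_1\ne u_2$.* By symmetry between the two coordinates, assume $u_1<u_2$. Put $u'=uX$. If $X_{21}\ne-\infty$, then
$$u_1<u_2\le u_2X_{21}\le u_1'<u_2'.$$
Since $\ell(u_1)=\ell(u_1')$ and $\ell(u_2)=\ell(u_2')$, all these elements have the same level. But $u_2'$ is $u_1X_{12}$ or $u_2X_{22}$, so by (1) it is $u_1$ or $u_2$, a contradiction. Hence $X$ is upper triangular. So is $Y$, by the same argument applied to $u'$ and $u'Y$.

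The first entries of $u,\ uX,\ uXY$ are therefore $u_1,\ u_1X_{11},\ u_1X_{11}Y_{11}$. The second entries of $v,\ Yv,\ XYv$ are $v_2,\ Y_{22}v_2,\ X_{22}Y_{22}v_2$. So (1) gives
$$u_1X_{11}=u_1Y_{11}=u_1,\qquad X_{22}v_2=Y_{22}v_2=v_2.$$
Expanding the two triangular products with these equalities gives
$$uXYv\;=\;u_1v_1\ \oplus\ u_1(X_{12}\oplus Y_{12})v_2\ \oplus\ u_2v_2\;=\;uYXv.\qquad∎$$

## 5. A criterion for higher dimensions

Let $S$ be a bipotent semiring. A subset $D$ is a *down-set* if $s\le t\in D$ implies $s\in D$. Any two down-sets are nested, and a finite sum lies in $D$ exactly when all its terms do. For $s\in S$, the set
$$D/s=\{t\in S: st\in D\}$$
is again a down-set. Let $\kappa(S)$ be the supremum, over all down-sets $D$, of the number of distinct sets $D/s$ with $s\in S$.

**Proposition 2.**

**(i)** *If $S$ is commutative and $\kappa(S)$ is finite, then $M_n(S)$ is permutable for every $n$.*

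**(ii)** *If $\kappa(S)$ is infinite, then $U_3(S)$ is not permutable.*

**Proof.** (i) Take a product $A_1\cdots A_k$ with $k=\kappa(S)^{2n^4}+1$. For each entry $w$ of this product, mark the down-sets $\{s:s\le w\}$ and $\{s:s<w\}$. At most $2n^2$ sets are marked. Colour a matrix $A$ by the list of sets $D/A_{pq}$, indexed by the marked $D$ and the positions $(p,q)$. There are fewer than $k$ colours, so two factors share a colour.

In any product of $k$ matrices, single out one factor $A$. By commutativity, each entry of the product is a sum of terms $A_{pq}t$, where $t\in S$ comes from the other factors. Such a term lies in $D$ exactly when $t\in D/A_{pq}$. So replacing $A$ by a matrix of the same colour does not change which entries of the product lie in a marked $D$.

Swapping two factors of the same colour amounts to two such replacements. An entry that was $w$ is afterwards still $\le w$ and still not $<w$, so the product is unchanged.

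(ii) Given $k$, choose $D$ and $u_1,\dots,u_{k+1}$ with $D/u_1\supsetneq\dots\supsetneq D/u_{k+1}$. For $j\le k$, pick $v_j$ in $D/u_j$ but not in $D/u_{j+1}$. Then $u_iv_j\in D$ exactly when $i\le j$. Writing $\mathbf 0$ and $\mathbf 1$ for the zero and identity, put
$$B_i=\begin{pmatrix}\mathbf 1&u_i&u_iv_i\\ \mathbf 0&\mathbf 1&v_i\\ \mathbf 0&\mathbf 0&\mathbf 1\end{pmatrix}\qquad(1\le i\le k).$$
The $(1,3)$ entry of $B_\sigma$ is $\bigoplus_{p\le q}u_{\sigma(p)}v_{\sigma(q)}$. It lies in $D$ exactly when $\sigma$ is increasing, that is, when $\sigma=\mathrm{id}$. So the sequence is rigid. ∎

## 6. Proofs of (B), (C) and (D)

Permutability passes to subsemigroups and homomorphic images. Hence, in each of our three families, **non-permutability passes from dimension $n$ to dimension $n+1$**. Indeed, taking the top left corner maps $UT_{n+1}(S)$ onto $UT_n(S)$ and $U_{n+1}(S)$ onto $U_n(S)$. Duplicating the last row and column embeds $M_n(S)$ in $M_{n+1}(S)$, because it only repeats a summand in each entry of a product. (An embedding for all additively idempotent semirings appears in [4, Theorem 2.5].)

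**Proof of (B).** Fix $k\ge2$, and choose $a\in S$ of order greater than $R=2k^2+k$. The powers $a,a^2,\dots,a^R$ are distinct, and none is a zero of $S$. Multiplying the inequality between $a$ and $a^2$ by powers of $a$ shows that they form a strictly monotone sequence. Put $\varepsilon=1$ if it increases and $\varepsilon=-1$ if it decreases.

*Unitriangular matrices.* Let $D=\{s:s\le a^{k+1}\}$. For $1\le i\le k$, the largest of $a,\dots,a^k$ that lies in $D/a^i$ is $a^{k+1-i}$. Thus $\kappa(S)\ge k$. Since $k$ is arbitrary, Proposition 2(ii) shows that $U_n(S)$ is not permutable for $n\ge3$. The semigroups $U_1(S)$ and $U_2(S)$ are commutative, hence permutable.

*Full and triangular matrices.* First work over $\mathbb Z\cup\{-\infty\}$ with operations $\max$ and $+$. Fix $c\in\{-k,-\infty\}$ and put
$$A_i=\begin{pmatrix}0&i\\ c&1\end{pmatrix}\qquad(1\le i\le k).$$
Since $(0,\,i-1)A_i=(0,\,i)$, the first row of $A_1\cdots A_k$ is $(0,k)$. If $\sigma\ne\mathrm{id}$, then $\sigma(j)>j$ for some $j$. The term that passes from index $1$ to index $2$ at the $j$th factor, and otherwise uses diagonal entries, gives
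$$(A_\sigma)_{12}\ge\sigma(j)+k-j>k.$$
So the sequence is rigid.

To copy it into $S$, define for integers $m$
$$f(m)=a^{k+1+\varepsilon m}\quad(|m|\le k),\qquad g(m)=a^{k(k+1)+\varepsilon m}\quad(|m|\le k^2),$$
and let both maps send $-\infty$ to the zero. All exponents lie between $1$ and $R$. The map $g$ is strictly increasing, and $f(m_1)\cdots f(m_k)=g(m_1+\dots+m_k)$. Applying the maps entrywise therefore gives
$$f(A_{\sigma(1)})\cdots f(A_{\sigma(k)})=g(A_\sigma).$$
Hence $f(A_1),\dots,f(A_k)$ is rigid. It lies in $M_2(S)$ if $c=-k$, and in $UT_2(S)$ if $c=-\infty$. Since $k$ is arbitrary, neither semigroup is permutable, and the same follows for all $n\ge2$. ∎

**Proof of (C).** In a chain semiring, $D/s=S$ if $s\in D$, and $D/s=D$ otherwise. So $\kappa(S)\le2$, and Proposition 2(i) applies. ∎

**Proof of (D).** For $n=1$ the semigroup is commutative, hence permutable.

*Suppose $x=0$.* The element $y/j$ has order $j$, so (B) applies.

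*Suppose $y\le2x$.* For $s\in[x,y]$, the product $st$ is $-\infty$, $s$ or $y$, according as $t=-\infty$, $t=0$ or $t\ge x$. So, for fixed $D$, the set $D/s$ depends only on whether $s\in D$. Allowing also for $s=0$ and $s=-\infty$ gives $\kappa\le4$, and Proposition 2(i) applies.

*Suppose $0<2x<y$.* Proposition 1 covers $n=2$. Choose $w$ with $2x<w<y$, and put $D=\{s:s\le w\}$. For each $s\in[x,w-x]$, the largest element of $D/s$ is $w-s$. So $\kappa$ is infinite. By Proposition 2(ii), the subsemigroup $U_3(\mathbb T_{[x,y]})$ of $M_3(\mathbb T_{[x,y]})$ is not permutable. Hence neither is $M_n(\mathbb T_{[x,y]})$ for any $n\ge3$. ∎

This completes the proof of the Theorem.

## 7. Two further consequences

The first consequence shows that the three behaviours in (D) are the only ones possible for a commutative bipotent semiring with zero and identity.

**Corollary 3.** *Let $S$ be a commutative bipotent semiring with zero and identity, and let $n\ge3$. Each of $M_n(S)$, $UT_n(S)$ and $U_n(S)$ is permutable if and only if $\kappa(S)$ is finite. In particular, permutability in dimension three implies permutability in every dimension.*

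**Proof.** We have $U_n(S)\subseteq UT_n(S)\subseteq M_n(S)$, and $U_n(S)$ maps onto $U_3(S)$. Apply Proposition 2. ∎

The second concerns the length of rigid sequences. The proof of [1, Theorem 4.6] gives a bound quadratic in $N=\lceil y/x\rceil$. The crude count in Proposition 1 gives $O(N^8)$, but counting only the colours that occur gives the exact order of growth.

**Corollary 4.** *For $0<x<y$, the greatest length of a rigid sequence in $M_2(\mathbb T_{[x,y]})$ is at least $N-1$ and less than $648(8N+9)$.*

**Proof.** For the lower bound, take $k=N-1$ and
$$A_i=\begin{pmatrix}0&x^i\\-\infty&x\end{pmatrix}\qquad(1\le i\le k),$$
with powers taken in the semiring. Then $(A_\sigma)_{12}=\max_j x^{\sigma(j)+k-j}$. This equals $x^{N-1}<y$ if $\sigma=\mathrm{id}$, and equals $y$ otherwise.

For the upper bound, take a rigid sequence. Call a row or column *null* if both its entries are $-\infty$. Suppose that $A_p,A_q,A_r$, with $p<q<r$, all have null second row. Then so do $X=A_p\cdots A_{q-1}$ and $Y=A_q\cdots A_{r-1}$, and
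$$XYA_r=X_{11}Y_{11}A_r=YXA_r,$$
contradicting rigidity. The same argument applies to the first row and, after transposing and reversing the sequence, to each column. So at most eight factors have a null row or column. The other factors form at most nine consecutive runs, each of them rigid.

Colour one such run as in Proposition 1. Its factors have no null row or column, so the maximum and the minimum of each row of $P_i$ are nondecreasing in $i$. Likewise, those of each column of $Q_i$ are nonincreasing. Each of these eight quantities changes level at most $N+1$ times, so their list of levels takes at most $8N+9$ values.

The colour is determined by this list, the two row relations, and a position of the maximum in each column of $Q_i$. So at most $36(8N+9)$ colours occur. By the proof of Proposition 1, no colour occurs three times, so the run has length at most $72(8N+9)-1$. Nine runs and eight further factors have total length less than $648(8N+9)$. ∎
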